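# One-bend RAC drawings of 1-planar graphs in optimal area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every 1-planar graph is known to have a drawing with one bend per edge and right-angle crossings, but the known constructions may use exponential area. We prove that a $(4n-6)\times(4n-6)$ grid suffices, even if every crossing must be between a horizontal and a vertical segment. This area is asymptotically optimal for 1-planar drawings. We also show that any given 1-planar embedding can be realized with right-angle crossings, using one bend per edge in polynomial area or two bends per edge in quadratic area. All constructions take linear time.

## 1. Introduction

A drawing is *1-planar* if every edge is crossed at most once. A polyline drawing is *RAC* if all crossings are at right angles. A *1-plane graph* is a graph with a fixed 1-planar embedding, including the outer face. As in [1], input graphs are simple and adjacent edges do not cross. We write $n\ge3$ for the number of vertices. In a *grid drawing*, all vertices, bends and crossings have integer coordinates.

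**Previous results.** Didimo, Liotta, Mehrabi and Montecchiani [1] proved that every 1-planar graph has a 1-planar RAC drawing with at most one bend per edge; see also the journal version with Bekos [2]. Their drawings may have exponential area, and they asked whether this is necessary.

Chaplick, Lipp, Wolff and Zink [3] made that construction embedding-preserving, still without a polynomial area bound. They obtained polynomial area, preserving the embedding, in two weaker settings:

- one bend per edge on an $O(n)\times O(n)$ grid for *NIC-plane* graphs, in which two crossing pairs share at most one vertex;
- two bends per edge on an $O(n^3)\times O(n^3)$ grid for all 1-plane graphs.

They asked whether the second area bound can be reduced to $o(n^6)$. To our knowledge, no polynomial bound was known for one-bend RAC drawings of general 1-planar graphs.

**New results.** Call a 1-planar embedding *clean* if, whenever $ac$ crosses $bd$, none of $ab,bc,cd,da$ is a crossed edge. Every NIC-plane embedding is clean.

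**Theorem 1.** *Every $n$-vertex 1-planar graph has a 1-planar drawing on the grid $\{1,\dots,4n-6\}^2$, with at most one bend per edge, in which every crossing is between a horizontal and a vertical segment. Given a 1-planar embedding, the drawing can be computed in $O(n)$ time. If the embedding is clean, it is preserved.*

**Theorem 2.** *Every $n$-vertex 1-plane graph has embedding-preserving RAC drawings*

*(a) with at most one bend per edge on an $O(n^2)\times O(n^2)$ grid, and*

*(b) with at most two bends per edge on an $O(n)\times O(n)$ grid.*

*Both can be computed in $O(n)$ time.*

These theorems answer both questions above. The area in Theorems 1 and 2(b) is asymptotically optimal for 1-planar drawings (Section 6). One bend is necessary, since straight-line RAC graphs have at most $4n-10$ edges [4] and 1-planar graphs can have $4n-8$. Theorem 1 also places all 1-planar graphs in the class of one-bend *axis-parallel* RAC graphs of Angelini et al. [5].

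**Method and credit.** For Theorem 1 we construct drawings whose validity depends only on the order of the coordinates. Such drawings can be nested recursively and compressed afterwards, so recursion costs no extra area. For Theorem 2(a), multiplication by one Gaussian integer puts all right-angle crossings on the grid at once.

We use several known ideas: surrounding crossings by quadrilaterals and splitting at parallel edges [1, 6], canonical orderings of the uncrossed edges [6, 7], dominance drawings [8], the shift method [10, 11], and placing bends next to crossings [3].

**Notation.** Write $p\prec q$, and say that $q$ *dominates* $p$, if $q$ is larger in both coordinates. *Weak* domination allows equality. Let $\operatorname{box}(p,q)$ be the open axis-parallel rectangle with opposite corners $p,q$. A *staircase* is a sequence of points with strictly increasing $x$ and strictly decreasing $y$. The *nodes* of a drawing are its vertices and bends. A bend may have a straight angle.

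## 2. Lenses

**Lemma 3.** *Any 1-planar embedding can be changed into a clean embedding of the same graph in linear time.*

*Proof.* Suppose that $ac$ crosses $bd$ and that $ab$ is crossed. Redraw $ab$ closely along the curve from $a$ to the crossing of $ac$ and $bd$, and on to $b$. This removes one crossing and creates none.

There are at most four such violations per crossing, and redrawing creates no new violation. List them by radix sort and process each once, ignoring those that have already disappeared. ∎

A *lens* is a 2-connected loopless plane multigraph $H$ such that:

- the outer face is bounded by two parallel *outer edges*, whose ends are the *poles*;
- every inner face is bounded by a cycle of length 3 or 4.

Let $H^\times$ be obtained by inserting two crossing *diagonals* into each 4-face. The lens is *clean* if no diagonal is parallel to another edge of $H^\times$.

**Lemma 4.** *Given a 1-plane graph $G$, one can construct in linear time a lens $H$ of size $O(n)$ such that $H^\times$ contains $G$ with its embedding. If $G$ is clean, so is $H$.*

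*Proof.* Enclose $G$ in a 2-cycle on two new vertices. Around each crossing add four uncrossed edges that closely follow consecutive half-edges, even if this creates parallel edges. They bound a quadrilateral containing only the crossing pair. Delete the crossing pairs.

In every other inner face, connect the boundary components by paths of length two through new vertices. Then add a vertex in the face and join it to every corner. There are no loops, so the resulting faces are triangles.

The diagonals of $H^\times$ are exactly the crossed edges of $G$. An edge of $H$ between two vertices of $G$ is either an uncrossed edge of $G$ or a side of one of the quadrilaterals. Since $G$ is simple, the last assertion follows. ∎

## 3. Robust drawings and the proof of Theorem 1

In Sections 3 and 4, every edge has exactly one bend. A *rescaling* of a drawing moves each node $(x,y)$ to $(\varphi(x),\psi(y))$, where $\varphi,\psi:\mathbb R\to\mathbb R$ are strictly increasing, and redraws the segments straight.

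A drawing is *robust* if every crossing is between a horizontal and a vertical segment, and every rescaling is a valid drawing with the same crossing pairs of segments. All rescalings then have the same embedding, because interpolating $\varphi,\psi$ linearly with the identity gives a continuous deformation through valid drawings.

A *boxed drawing* of a lens $H$ is a robust, embedding-preserving drawing of $H^\times$ with two further properties.

- **(B1)** If $s,t$ are the poles, all other nodes lie in $\operatorname{box}(s,t)$.
- **(B2)** The bend of each edge $uv$ of $H$ lies in $\operatorname{box}(u,v)$ and shares neither its row nor its column with another node.

A lens is *prime* if its outer edges are its only pair of parallel edges. Section 4 proves the following lemma.

**Lemma 5.** *Every clean prime lens has a boxed drawing. The orders of its rows and columns can be computed in linear time.*

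**Lemma 6.** *Every clean lens has a boxed drawing.*

*Proof.* We use induction on the number of edges. By Lemma 5, we may assume that $H$ has parallel edges $f,f'$, with ends $u,v$, such that $f'$ is not an outer edge.

Let $H_1$ consist of the cycle $ff'$ and its interior. Let $H_0$ be obtained from $H$ by deleting that interior and $f'$. Both are smaller clean lenses, so they have boxed drawings $\Gamma_1$ and $\Gamma_0$.

By (B2), there is a small closed square $B\subset\operatorname{box}(u,v)$ around the bend of $f$ in $\Gamma_0$ that misses the rows and columns of all other nodes. Rotate $\Gamma_1$ by a multiple of $90^\circ$ so that $u,v$ have the same relative position as in $\Gamma_0$. By (B1), we can rescale $\Gamma_1$ so that its poles coincide with $u,v$ and all its other nodes lie in $B$. Replace $f$ by this copy of $\Gamma_1$.

For every $z\in B$, moving the bend of $f$ to $z$ is a rescaling of $\Gamma_0$. Hence the path $uzv$ meets $\Gamma_0-f$ only in $u,v$, and occupies the place of $f$ in the embedding. Every segment of $\Gamma_1$ lies in the union of these paths. The replacement therefore creates no intersection. Since rotations preserve orientation, the result has the embedding of $H^\times$.

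After any rescaling of the combined drawing, the same argument applies with $B$ replaced by the corresponding rectangle. So the combined drawing is robust. Properties (B1) and (B2) are inherited by the choice of $B$. ∎

**Proof of Theorem 1.** Apply Lemmas 3, 4 and 6, and delete everything that does not belong to $G$. The drawing remains robust. Replace each coordinate by its rank among the distinct values used on its axis. This is a rescaling, and it puts all nodes and all crossings on the grid.

Suppose there are $m$ edges and $k$ crossings. Deleting one edge per crossing leaves a simple planar graph, so $m-k\le3n-6$. There are $n+m$ nodes. Each crossing involves a vertical segment, whose bend lies in the column of a vertex, and these $k$ bends are distinct. The number of columns is therefore at most
$$n+m-k\le4n-6.$$
The same holds for rows.

For the running time, Section 4.1 shows that a clean prime lens with one outer edge removed is a triangle or is 3-connected. The prime lenses of the recursion thus correspond to the triconnected components of $H$ other than bundles of parallel edges. These components and their tree can be found in linear time [12]. Successive lenses in one bundle are each substituted for an outer edge of the previous one.

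Process the prime lenses from the root down, keeping rows and columns in two linked lists. Each lens is drawn once and rotated according to the ranks in its parent. Its lists, without the poles, are then spliced in place of the row and column of one bend. The total time is linear. ∎

## 4. Prime lenses: proof of Lemma 5

Let $H$ be a clean prime lens with poles $s,t$ and outer edges $e,e'$. Then $K=H-e'$ is a simple 2-connected plane graph. Its faces, including its outer face, correspond to the inner faces of $H$.

### 4.1 Ordering the vertices

*The graph $K$ is a triangle or is 3-connected.* Suppose that $\{u,v\}$ separates $K$. Every component of $K-\{u,v\}$ contains a neighbor of $u$. If two consecutive edges $ua,ub$ at $u$ lead to different components, then the face between them contains $v$. It is therefore the 4-face $uavb$, which has diagonal $uv$. There are at least two such faces if $uv\notin E(K)$, and at least one if $uv\in E(K)$. Both cases contradict cleanliness.

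We use Kant's canonical ordering [9]. For a 3-connected plane graph $K$ with outer edge $st$, it provides in linear time a vertex partition $V_0=\{s,t\},V_1,\dots,V_h$ with the properties below. Here $K_j=K[V_0\cup\dots\cup V_j]$ and $P_0=st$.

1. For $j\ge1$, the graph $K_j$ is 2-connected. Its outer cycle consists of $st$ and an $s$–$t$ path $P_j$. All later vertices lie in its outer face.
2. For $j\ge1$, the set $V_j$ is either a single vertex with at least two neighbors on $P_{j-1}$, or a path whose vertices have degree two in $K_j$ and whose ends each have one neighbor on $P_{j-1}$.
3. If $\ell,r$ are the first and last neighbors of $V_j$ on $P_{j-1}$, then $P_j$ is obtained by replacing the part strictly between $\ell$ and $r$ by $V_j$.
4. For $1\le j<h$, every vertex of $V_j$ has a neighbor in a later set.

If $K$ is a triangle, let $V_1$ consist of its third vertex.

Faces have length at most four, so there are only two kinds of step.

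- **Pair step.** Here $V_j$ is a path $cc'$, the vertices $\ell,r$ are consecutive on $P_{j-1}$, and $\ell cc'r$ is a face.
- **Single step.** Here $V_j=\{c\}$, and we put $c'=c$. Between two consecutive neighbors of $c$ on $P_{j-1}$ there is at most one other vertex. We call such a vertex *skipped*. It is opposite to $c$ in a 4-face.

Suppose $b$ is skipped when a vertex $d$ is added. Then $b$ leaves the outer face, so all its neighbors in $K$ were added before $d$. By property 4, at least one of them was added after $b$. Let $j$ be the last step that adds a neighbor of $b$. We say that $b$ *retires* in step $j$.

Since $b$ lies on $P_j$, it is the vertex $\ell$ or $r$ of step $j$. Its two neighbors along $P_j$ do not change until $d$ is added. Suppose $b=r$, and let $R$ be its successor on $P_j$. Then the face in which $b$ is skipped is $c'bRd$, with diagonals $c'R$ and $bd$. The vertex $R$ has not yet retired, since it is adjacent to $d$. The case $b=\ell$ is symmetric.

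We will draw this crossing already in step $j$, by drawing all of $c'R$ and the first segment of $bd$. The bend of $bd$ serves as a *stand-in* for $b$ until $d$ is added.

### 4.2 The invariant

The *front* $w_0=s,w_1,\dots,w_\mu=t$ is the current path $P_j$ with each retired vertex replaced by its stand-in. For consecutive front points define the open quadrant
$$Q_i=Q(w_i,w_{i+1})=\{(x,y):x<x(w_{i+1}),\ y<y(w_i)\}.$$

**Invariant.** *The front is a staircase. For every segment drawn so far there is an $i$ such that one end lies in $Q_i$ and the other lies in $Q_i\cup\{w_i,w_{i+1}\}$.*

We say that the segment *belongs* to $Q_i$. Apart from a possible end on the front, it is contained in $Q_i$.

Call $z\in\operatorname{box}(w_i,w_{i+1})$ *exposed* if it dominates every node in $Q_i$. The invariant has two consequences.

- **(F1)** No point of the drawing weakly dominates a front point $w$, except $w$ itself.
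- **(F2)** If $z\in\operatorname{box}(w_i,w_{i+1})$ is exposed, then no point of the drawing other than $w_i,w_{i+1}$ weakly dominates a point of the path $w_izw_{i+1}$.

For (F1), a point that weakly dominates $w$ lies in no $Q_i$ and is not another front point.

For (F2), such a point has $x\ge x(w_i)$ and $y\ge y(w_{i+1})$. This excludes all other quadrants and front points. On a segment belonging to $Q_i$, every point other than $w_i,w_{i+1}$ is dominated by a point of the path $w_izw_{i+1}$. That path is decreasing, so the point cannot also weakly dominate a point of it.

We choose coordinates as follows. Each use of $x^-(w)$ denotes a *new* number below $x(w)$ that exceeds all previously used $x$-coordinates below $x(w)$. Define $y^-(w)$ in the same way, and put
$$\operatorname{corner}(u,v)=\bigl(x^-(v),\,y^-(u)\bigr).$$

To *join* consecutive front points $u,v$ means to draw an edge between them with its bend at $\operatorname{corner}(u,v)$. This point is exposed. Hence joining creates no intersection and preserves the invariant.

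Start with $s=(0,1)$ and $t=(1,0)$, and draw $e$ by joining them.

### 4.3 One step

Let $L$ be the predecessor of $\ell$ if $\ell$ retires in this step, and let $L=\ell$ otherwise. Let $R$ be the successor of $r$ if $r$ retires in this step, and let $R=r$ otherwise. Perform the following operations in order.

**(a) Place the new vertices.** In a single step, put $c=\operatorname{corner}(L,R)$.

In a pair step, choose $x_1<x_2$ by two uses of $x^-(r)$, and $y_1<y_2$ by two uses of $y^-(\ell)$. Put
$$\alpha=(x_2,y_1),\qquad \beta=(x_1,y_2),\qquad c=(x_2,y^-(L)),\qquad c'=(x^-(R),y_2).$$
Draw the diagonals $c\alpha r$ and $c'\beta\ell$.

**(b) Connect each front point $w$ strictly between $L$ and $R$ to $V_j$.** If $w$ is a stand-in, draw the segment $wc$, which completes its diagonal. If $w$ is a vertex, draw its edge to $V_j$ with a bend $w^+\succ w$ whose row and column are new and immediately follow those of $w$.

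In a pair step, the only possible connections are from a retiring $\ell$ to $c$ and from a retiring $r$ to $c'$. In every case, the new vertex dominates $w$, and also $w^+$ if it is present.

**(c) Draw the crossings of retiring vertices.** If $r$ retires, put
$$p=(x(c'),y^-(r)),\qquad q=(x^-(R),y(r)).$$
Draw the diagonal $c'pR$ and the segment $rq$. The stand-in for $r$ is $q$.

If $\ell$ retires, symmetrically put $p'=(x^-(\ell),y(c))$ and $q'=(x(\ell),y^-(L))$. Draw $cp'L$ and $\ell q'$. The stand-in for $\ell$ is $q'$.

**(d) Draw the remaining edges.** Update the front. Join $\ell,c$ unless $\ell$ retires. Join $c,c'$ in a pair step. Join $c',r$ unless $r$ retires.

We show that (a)–(c) create only the intended crossings and establish the invariant for the new front. The joins in (d) are then valid.

*New segments avoid the old drawing, except at their ends.* With respect to the old drawing, $\alpha,\beta$ are exposed in $\operatorname{box}(\ell,r)$, the point $p$ is exposed in $\operatorname{box}(r,R)$, and $p'$ is exposed in $\operatorname{box}(L,\ell)$. Thus (F2) covers all segments incident with these four bends. Every other new segment consists of points that weakly dominate one old front point, so (F1) covers it.

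*Intersections within (a) and (b).* In a single step, the stand-ins and the points $w^+$ form a staircase dominated by $c$. Their segments to $c$ therefore meet only at $c$. No point of a segment $ww^+$ weakly dominates another old front point, so $ww^+$ avoids the other connections.

In a pair step, the vertical segment $c\alpha$ crosses the horizontal segment $c'\beta$ at $(x_2,y_2)$. The segment $\beta\ell$ lies in $\{x\le x_1,\ y\ge y_2\}$, and $\alpha r$ lies in $\{x\ge x_2,\ y\le y_1\}$. Apart from their ends, the connections of $r$ and $\ell$, if present, lie in $\{x>x(r),\ y<y_2\}$ and $\{x<x_2,\ y>y(\ell)\}$ respectively. There is thus no further intersection.

*Intersections involving (c).* Suppose $r$ retires. The vertical segment $c'p$ crosses the horizontal segment $rq$ at $(x(c'),y(r))$, and $pR$ stays below the row of $r$. These three segments avoid the open quadrant
$$W=\{x<x(c'),\ y>y(r)\}.$$
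All other segments from (a)–(c) lie in $W$, except for their ends at $r$ or $c'$. So this is the only crossing involving the three segments. The argument for $\ell$ is symmetric.

*The invariant.* The new part of the front is $L,q',c,c',q,R$, with absent or repeated entries omitted. It is a staircase by the choice of coordinates. Consider an old segment belonging to a quadrant between $L$ and $R$.

- Suppose it ends at $R$. If $r$ retires, it belongs to $Q(q,R)=Q(r,R)$. Otherwise it belongs to $Q(c',R)$, by the choice of $y(c')$.
- The case in which it ends at $L$ is symmetric.
- Otherwise, both its ends are dominated by $c$, or both are dominated by $c'$. It then belongs to either quadrant adjacent to that vertex.

Now consider the new segments. The segments $c\alpha$ and $c'\beta$ belong to $Q(c,c')$. The segment $\alpha r$ belongs to the quadrant following $c'$, and $\beta\ell$ to the one preceding $c$. Each segment from (b) belongs to a quadrant adjacent to its new vertex. Finally, $c'p$ and $rq$ belong to $Q(c',q)$, and $pR$ belongs to $Q(q,R)$. The segments for $\ell$ are symmetric. This proves the invariant.

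### 4.4 Finishing the drawing

After the last step no stand-ins remain, and the front is $s,a,t$ or $s,a,b,t$. In the second case put
$$\alpha=(x^-(t),y(a)),\qquad\beta=(x(b),y^-(s)),$$
and draw the diagonals $a\alpha t$ and $b\beta s$. They meet only at $(x(b),y(a))$, where $a\alpha$ is horizontal and $b\beta$ is vertical. These two segments avoid the old drawing by (F1). The point $\alpha$ weakly dominates an exposed point of $\operatorname{box}(b,t)$, so (F2) covers $\alpha t$. The segment $\beta s$ is symmetric.

Finally draw $e'$ with its bend at $\operatorname{corner}(s,t)$. Among the nodes other than $s,t$, the bend of $e'$ dominates all others, and the bend of $e$ is dominated by all others. No segment joins $s$ to $t$. Hence the rest of the drawing lies strictly between $e$ and $e'$, and these two edges bound the outer face.

Property (B1) holds by construction. The bend of each edge of $H$ is a corner point or a point $w^+$, and its coordinates are never reused. This gives (B2). The whole verification used only the order of the coordinates, so it applies to every rescaling. Thus the drawing is robust.

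It remains to check the embedding. By Whitney's theorem, $K$ has a unique embedding on the sphere up to reflection. Each crossing pair lies in a face containing its four ends. That face is unique, since two faces of a 3-connected plane graph share at most two vertices. The outer face is the digon $ee'$. We therefore obtain the embedding of $H^\times$ after, if necessary, reflecting in a coordinate axis and exchanging the names of $e,e'$.

The retirement steps can be read off the canonical ordering in linear time. Each new coordinate is a list insertion next to a known element. This proves Lemma 5. ∎

## 5. Arbitrary embeddings: proof of Theorem 2

Let $H$ be the lens from Lemma 4, with poles $s,t$. It need not be clean. We first draw $H$ with one bend per edge, and then insert the diagonals face by face.

### 5.1 Drawing the lens

Start with the list $(s,t)$. If $L$ precedes $R$ in the list, *inserting $z$ over $(L,R)$* replaces the entries strictly between them, possibly none, by a new entry $z$. The following lemma is a version of the shift method [10].

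**Lemma 7.** *For any sequence of $N$ insertions, one can compute in $O(N)$ time integer positions in a square of side $4N+1$ such that every insertion of $z$ over $(L,R)$ satisfies:*

- **(S1)** *$L,z,R$ is a staircase;*
- **(S2)** *$x(z)\ge x(w)+2$ and $y(z)\ge y(w)+2$ for every replaced entry $w$;*
- **(S3)** *$x+y$ is larger at $z$ than at $L$ and at $R$.*

*Proof.* Put $s=(0,1)$ and $t=(1,0)$. The *host* of a current list entry is itself. The host of a replaced entry is the host of the entry that replaced it.

To insert $z$, translate all points hosted by $L$ or an earlier entry by $(-2,2)$. Translate all points hosted by $R$ or a later entry by $(2,-2)$. Then put $z=(x(R)-1,y(L)-1)$. The list remains a staircase, and (S1)–(S3) hold for this insertion.

Later translations preserve $x+y$, and hence (S3). They preserve (S2) because $w$ and $z$ always have the same host. They preserve (S1) because the hosts of $L,z,R$ always occur in this order, possibly with equalities.

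All points lie in the square spanned by $s,t$, whose side grows by four per insertion. For linear time, use offsets as in [11]: store each list entry relative to its predecessor, and each replaced entry relative to its replacement. ∎

Give $H$ a bipolar orientation from $s$ to $t$. We use the following standard facts [13, Chapter 4]. Each inner face is bounded by two directed paths, its *lower* and *upper sides*, with a common source $u$ and sink $v$. One can sweep a directed $s$–$t$ path from one outer edge to the other by repeatedly replacing the lower side of a face by its upper side. The orientation and the sweep can be computed in linear time.

We simulate the sweep by insertions. First insert the bend of the initial outer edge over $(s,t)$. Then treat each face according to its upper side.

- If it is one edge, insert its bend over $(u,v)$.
- If it is $u,b,v$, insert $b$ over $(u,v)$.
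- If it is $u,a,b,v$, insert $b$ over $(u,v)$ and then $a$ over $(u,b)$.

In the last two cases, finish by inserting the bend of each new edge over its two ends. Apply Lemma 7 to these $N=O(n)$ insertions.

From now on, view the picture turned counterclockwise by $45^\circ$. The words *left, right, higher, lower*, and all slopes and angles, refer to this view. The symbols $x,y$ still denote the original coordinates, so the height of a point is $(x+y)/\sqrt2$.

A path through a staircase is now the graph of a function with slopes in $(-1,1)$. Each insertion replaces part of such a graph by a path strictly above it, apart from its ends. This follows from (S2) if some entry is replaced, and from (S3) otherwise. We have therefore drawn $H$ without crossings and with its embedding, up to a reflection that can be applied at the end.

### 5.2 Four-faces whose upper side is one edge

Let the lower side be $u,a,b,v$, and let $z$ be the bend of the upper side. Put
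$$\alpha=(x(z)-1,y(a)),\qquad\beta=(x(b),y(z)-1),$$
and draw $a\alpha v$ and $b\beta u$. By (S2), they meet only at the integer point $(x(b),y(a))$, at a right angle.

The point $\alpha$ weakly dominates $a$ and dominates the bend of $bv$. Hence $a\alpha v$ is above the lower side. Since $a,\alpha\prec z$, it is below the upper side. The other diagonal is symmetric.

### 5.3 The remaining four-faces

Let $b$ be the vertex inserted over $(u,v)$. There are two cases.

- **Diamond.** The upper side is $u,b,v$. Put $\ell=u$, and let $w$ be the inner vertex of the lower side.
- **Wing.** The upper side is $u,a,b,v$. Put $\ell=a$ and $w=u$.

In both cases the diagonals are $\ell v$ and $bw$. Let $D$ be the open half-disc of points lower than $b$ and at distance less than $1/2$ from $b$. By (S2) and (S3), every point of $D$ is higher than the whole lower side.

**Claim.** *For $\zeta\in D$, the segments from $\zeta$ to $u,v,w,b$ lie inside the face, except for those four endpoints.*

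*Proof.* By (S2), $\zeta$ and $b$ dominate every inner node of the lower side. Hence the segments are above the lower side.

Apart from the endpoint $b$, the segments are lower than $b$. By (S3), every inner node of the upper side is at least as high as $b$. So they could meet the upper side only in its first or last segment.

The first segment rises from $u$ to a bend that is higher than, and to the left of, $\zeta$, $b$ and $v$. These three points are strictly below its supporting line. In a diamond the same holds for $w$, since $w\prec b$. Thus our segments meet that line at most in $u$. The last segment is symmetric. ∎

**One bend per edge.** Identify the original coordinate plane with $\mathbb C$. Put
$$\kappa=6(4N+1),\qquad M=\kappa+\mathrm i.$$
For the face under consideration, define
$$g=b-\ell,\qquad\gamma=g/M,\qquad\chi=b-\mathrm i\gamma,\qquad\sigma=b-2\mathrm i\gamma,\qquad\pi=\chi+\gamma.$$
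Draw $\ell\pi v$ and $b\sigma w$. Since
$$\chi-\ell=(M-\mathrm i)\gamma=\kappa\gamma,$$
the segments $\ell\pi$ and $b\sigma$ cross at $\chi$ at a right angle.

In the turned view, the direction of $g$ lies in $(0^\circ,45^\circ)$ for a diamond and in $(-45^\circ,0^\circ)$ for a wing. Division by $M$ turns it clockwise by less than $45^\circ$. Hence the direction $\theta$ of $\gamma$ lies in $(-90^\circ,45^\circ)$. Also $|\gamma|<1/4$.

The vectors $\sigma-b$, $\pi-b$ and $\pi-\sigma$ have directions $\theta-90^\circ$, $\theta-45^\circ$ and $\theta+45^\circ$. It follows that $\chi,\sigma,\pi\in D$ and that $\sigma$ is left of $\pi$. Moreover, $\sigma$ is strictly below the line $\ell\pi$.

By the claim, all four segments lie in the face, except possibly $a\pi$ in a wing. That segment is higher than the lower side. Apart from $a$, it is below the falling line through $a$ and $b$. Between $a$ and the bend of $bv$, the upper side is on or above this line. So $a\pi$ also lies in the face.

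It remains to exclude a second intersection of the diagonals.

- The segment $b\sigma$ is perpendicular to $\gamma$. Both $\pi-b$ and $v-b$ have positive inner product with $\gamma$, the latter because its direction lies in $(-45^\circ,0^\circ)$. Hence $b\sigma$ misses $\pi v$.
- In a diamond, $u\pi v$ rises and then falls, so it is the graph of a concave function. Both $\sigma$ and $w$ are strictly below it, and therefore so is $\sigma w$.
- In a wing, $\sigma$ and $u$ are both strictly below the falling line $a\pi$, and both are left of $\pi$. Hence $\sigma u$ misses $a\pi v$.

Finally, multiply the entire drawing by $M$. This is a similarity that maps integer points to integer points. The points
$$M\chi=Mb-\mathrm ig,\qquad M\sigma=Mb-2\mathrm ig,\qquad M\pi=Mb+(1-\mathrm i)g$$
are integer points too. The diameter is $O(N|M|)=O(n^2)$. This proves Theorem 2(a).

**Two bends per edge.** Put $\delta=\sqrt2/8$. In the turned view with origin $b$, let
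$$\pi'=(-\delta,-\delta),\qquad\pi=(\delta,-\delta),\qquad\sigma=(0,-2\delta).$$
These points lie in $D$. Draw $\ell\pi'\pi v$ and $b\sigma w$. The first path is monotone from left to right, so it meets $b\sigma$ only at $(0,-\delta)$, where the angle is right.

By the claim and the convexity of $D$, all segments lie in the face, except possibly $a\pi'$ in a wing. That segment is below the straight segment $ab$ and higher than the lower side, so it too lies in the face.

In a diamond, $u\pi'\pi v$ is concave and $\sigma,w$ are strictly below it. In a wing, $\sigma u$ is lower than $a\pi'\pi$ and left of $\pi v$. Thus there is no second intersection.

In the original coordinates, all new bends and crossings lie in $\frac18\mathbb Z^2$. Scaling by 8 proves Theorem 2(b). Both constructions take constant time per face. ∎

## 6. Optimality

The following variant of the standard nested-triangles argument allows any embedding and any number of bends.

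**Proposition 8.** *For every $k\ge2$, there is a planar graph with $27k-12$ vertices such that every 1-planar polyline grid drawing of it uses at least $k$ rows and $k$ columns.*

*Proof.* The Cartesian product $T$ of a triangle and a $k$-vertex path is planar and 3-connected. It has $3k$ vertices and $6k-3$ edges. Replace each edge by four paths of length two.

In a 1-planar drawing, each of these paths crosses at most two others. Haxell's theorem [14] states that if a graph of maximum degree at most $\Delta$ has its vertices partitioned into classes of size at least $2\Delta$, then some independent set meets every class. Apply it with $\Delta=2$ to the crossing graph of the paths. We obtain one path per edge of $T$, no two of which cross.

These paths form a plane drawing of $T$. By Whitney's theorem, at least $\lceil k/2\rceil$ of the $k$ disjoint triangles of $T$ are nested, whichever face is outer. Their bounding boxes are strictly nested, so each contributes two new rows and two new columns. ∎

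One question remains open. For a prescribed embedding that is not clean, we obtain area $O(n^4)$ with one bend and $O(n^2)$ with two. We do not know whether one bend and quadratic area can be achieved together for every such embedding.
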